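\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PI}{\operatorname{PI-deg}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Deleting Derivations at All Prime Ideals of Quantum Nilpotent Algebras at Roots of Unity}
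\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Launois, Lopes and Rogers embed the completely prime spectrum of a quantum nilpotent algebra $A$ at roots of unity into that of a quantum affine space $A'$. We construct an embedding of the whole prime spectrum, over any field and for roots of unity of any order, without assuming higher derivations or local nilpotence. Every prime quotient of $A$ is birationally a matrix algebra over a prime quotient of a subalgebra of $A'$ generated by powers of the indeterminates. This gives the PI degree of every prime quotient. For quantum Schubert cell algebras of finite type, which include quantum matrices and $U_q^+(\g)$, we determine the image of the embedding in terms of Deodhar's distinguished subexpressions. This classifies their prime ideals and irreducible representations. In type $A$ we obtain a closed formula for all the dimensions, also at roots of unity of even order.
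\end{abstract}

Cauchon's deleting derivations algorithm \cite{Cauchon} embeds the prime spectrum of a generic quantum nilpotent algebra $A$ into that of a quantum affine space $A'$. Launois, Lopes and Rogers \cite{LLR} adapted it to roots of unity by means of the higher skew-derivations of Haynal \cite{Haynal}. They attach to each \emph{completely} prime ideal $P$ of $A$ a completely prime ideal $\psi(P)$ of $A'$ with $\Frac(A/P)=\Frac(A'/\psi(P))$ \cite[Theorem 3.19]{LLR}. At a root of unity this leaves out many primes. Over an algebraically closed field it leaves out the annihilator of every irreducible representation of dimension greater than one. The difficulty is that a generator may be nilpotent but nonzero modulo a prime, so that it can be neither inverted nor factored out.

Other work has treated either the zero ideal or special roots of unity. Leroy and Matczuk \cite{LM} showed that $\PI(A)=\PI(A')$ without using higher derivations; see also \cite{Jondrup}. The strongest general result we know on arbitrary irreducible representations is due to Panov \cite{Panov}. It expresses their dimensions through symplectic leaves, as conjectured in \cite{DKP}. It applies in characteristic zero, to specialisations of one-parameter families, and to \emph{admissible} orders $\ell$. In particular $\ell$ must be prime to the skewness exponents and to the elementary divisors of all principal submatrices of the commutation matrix, which excludes every even $\ell$ for quantum matrices. Schubert cells at odd roots of unity were studied by Poisson-geometric methods in \cite{DP97}. Recently Tang and Zhang \cite{TZ} split certain quotients of quantum skew-symmetric matrices, for odd $\ell$, into matrix algebras and a quantum torus.

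Our main result, Theorem \ref{thmMain}, attaches injectively to \emph{every} prime $P$ of $A$ a set $J$ of indices and a prime $Q$ of a quantum affine space $A'_J\subseteq A'$, in such a way that
\[
\Frac(A/P)\cong M_{d_J}\bigl(\Frac(A'_J/Q)\bigr),\qquad d_J=\prod_{j\in J}\ell_j .
\]
Here $\ell_j$ is the order of the skewness constant of the $j$th derivation. We assume only that the automorphisms are diagonal of finite order and that the skewness constants differ from $1$. For completely prime $P$ the set $J$ is empty. The matrix factor cannot be avoided in general, as the example $U_q^+(\mathfrak{so}_5)$ in Section \ref{secIrreps} shows. In Section \ref{secSchubert} we find the image of this map for all quantum Schubert cell algebras of finite type, and in Section \ref{secPI} we derive closed formulas for PI degrees. These remove the restriction to odd orders from \cite[Theorem 4.4]{LLR}.

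Our algorithm changes the last variable rather than the earlier ones, as in \cite{Jondrup,LM}, so on completely prime ideals it need not agree with $\psi$. Unlike \cite{LLR}, we treat roots of unity only, and we make no claims about the Zariski topology. The analysis of a single step is in the spirit of Goodearl and Letzter's work on $q$-skew extensions \cite{GL} and of Gordienko's on Taft algebra actions \cite{Gordienko}. The use of matrix coefficients in Section \ref{secSchubert} follows Yakimov's treatment of the generic case \cite{Yakimov}.

\section{Quantum Nilpotent Algebras at roots of unity}\label{secSetup}

Let $\K$ be any field. In an Ore extension $R[x;\sigma,\delta]$ of $\K$-algebras we have $xr=\sigma(r)x+\delta(r)$. It is \emph{$q$-skew} if $\delta\sigma=q\sigma\delta$. In that case $\delta$ multiplies $\sigma$-eigenvalues by $q^{-1}$, and
\begin{equation}\label{leibniz}
\delta^k(rs)=\sum_{i=0}^k\binom{k}{i}_q\sigma^{k-i}\delta^i(r)\,\delta^{k-i}(s).
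\end{equation}
We write $\ad_\sigma(a)$ for the inner $\sigma$-derivation $r\mapsto ar-\sigma(r)a$, and $\Frac$ for the Goldie quotient ring of a semiprime noetherian ring.

\begin{hypothesis}\label{hyp}
Let $A=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N]$. We assume, for $2\le j\le N$:
\begin{enumerate}[(a)]
\item $\sigma_j(X_i)=\lambda_{j,i}X_i$ for all $i<j$, where the $\lambda_{j,i}\in\K^*$ are roots of unity;
\item $\delta_j\sigma_j=q_j\sigma_j\delta_j$ for some $q_j\in\K^*$ with $q_j\neq1$.
\end{enumerate}
\end{hypothesis}

This is \cite[Hypothesis 1.2]{LLR} at roots of unity, with its fourth condition, on higher derivations, omitted. We assume it throughout. Let $A_j$ be the subalgebra generated by $X_1,\dots,X_j$, and put $A_0=\K$, $\sigma_1=\mathrm{id}$, $\delta_1=0$. Let $L$ be the order of the group generated by the $\lambda_{j,i}$. Then $\K$ contains a primitive $L$th root of unity, so any $\K$-linear operator of order dividing $L$ is diagonalisable. If $\delta_j\ne0$ then $q_j^L=1$, and we let $\ell_j\geq 2$ be the order of $q_j$.

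Let $H_j$ be the group of automorphisms $g$ of $A_j$ of the form $g(X_i)=\chi_i(g)X_i$ with $\chi_i(g)\in\K^*$. These groups are abelian, $H_j$ restricts into $H_{j-1}$, and $\sigma_j\in H_{j-1}$. Applying $g\in H_j$ to the Ore relation gives
\begin{equation}\label{gdelta}
g\delta_jg^{-1}=\chi_j(g)\delta_j .
\end{equation}

Let $A'$ be the quantum affine space with generators $T_1,\dots,T_N$ and relations $T_jT_i=\lambda_{j,i}T_iT_j$ for $i<j$. For $e\in\Z^N$ we write $X^e$ and $T^e$ for ordered monomials, and $\varepsilon_i$ denotes a standard basis vector.

\begin{definition}
Let $J\subseteq\{j\mid\delta_j\neq0\}$. Put $n_j=\ell_j$ for $j\in J$ and $n_j=1$ otherwise. We let $A'_J\subseteq A'$ be the quantum affine space generated by $T_1^{n_1},\dots,T_N^{n_N}$. We let $V_J$ be the span of the $X^e$ with $0\le e_j<n_j$ for all $j$. Its dimension is $d_J=\prod_{j\in J}\ell_j$.
\end{definition}

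The group $H_N$ acts on $V_J$, and on $A'_J$ by $g(T_i)=\chi_i(g)T_i$.

We use one standard fact on quantum tori; see \cite[Section 7]{DP93}. For a subgroup $\Gamma\le\Z^N$, let $\Gamma_0$ consist of those $e\in\Gamma$ for which $T^e$ commutes with all $T^{e'}$, $e'\in\Gamma$. The quantum torus spanned by the $T^e$, $e\in\Gamma$, is Azumaya of rank $[\Gamma:\Gamma_0]$ over its centre. Hence all its prime quotients have PI degree
\[
h(\Gamma):=[\Gamma:\Gamma_0]^{1/2}.
\]

\section{Deleting Derivations Algorithm}\label{secDDA}

\subsection{Inner skew-derivations}

\begin{lemma}\label{lemInner}
Let $B$ be a finite-dimensional semisimple algebra over a field $F\supseteq\K$. Let $\sigma$ be an $F$-automorphism with $\sigma^L=\mathrm{id}$ whose only stable ideals are $0$ and $B$. Let $\delta$ be an $F$-linear $q$-skew $\sigma$-derivation with $q\ne1$. Then there is a unique $a\in B$ with $\delta=\ad_\sigma(a)$ and $\sigma(a)=q^{-1}a$.
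\end{lemma}
\begin{proof}
We first observe that, in any semiprime ring,
\begin{equation}\label{vanish}
\ad_\sigma(n)=0\ \text{ and }\ \sigma(n)=q^{-1}n\quad\Longrightarrow\quad n=0 .
\end{equation}
Indeed $n$ is normal, and $n^2=\sigma(n)n=q^{-1}n^2$ forces $n^2=0$. This gives uniqueness.

Let $c$ be central with $\sigma(c)=\mu c$. Expanding $\delta(cr)=\delta(rc)$ gives
\begin{equation}\label{centre}
(1-\mu)\,c\,\delta=\ad_\sigma(\delta(c)).
\end{equation}
If $\sigma$ moves the centre, choose $c\neq0$ with $\mu\ne1$. Then $cB$ is a nonzero $\sigma$-stable ideal, so $c$ is a unit and $\delta$ is inner. If $\sigma$ fixes the centre, then $B$ is simple, and $\delta$ kills the centre by \eqref{centre} and \eqref{vanish}. So $\delta$ is a derivation of a central simple algebra into a bimodule, linear over the centre, and it is inner by separability. In both cases $\delta=\ad_\sigma(a_0)$ for some $a_0$. Comparing eigenvalues shows that $a_0$ may be replaced by its component in the $q^{-1}$-eigenspace of $\sigma$.
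\end{proof}

The next result takes the place of the hypothesis on higher derivations. For the rest of this section we fix $j$ and write $R=A_{j-1}$ and $S=A_j$, and we write $x,\sigma,\delta,q,\ell,\chi$ for $X_j,\sigma_j,\delta_j,q_j,\ell_j,\chi_j$. Let $Z$ be the algebra of $\sigma$-fixed central elements of $R$.

\begin{proposition}\label{propPower}
\begin{enumerate}[(i)]
\item $R$ is a finite $Z$-module, and $Z$ is central in $S$.
\item If $\delta\neq0$, there is $b\in R$ with $\delta^\ell=\ad_{\sigma^\ell}(b)$ such that $z:=x^\ell-b$ satisfies
\[
zx=xz,\qquad zr=\sigma^\ell(r)z\quad(r\in R),\qquad g(z)=\chi(g)^\ell z\quad(g\in H_j).
\]
\item $S$ is a finite module over its centre.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $j$. By (iii) for $j-1$, the Artin--Tate lemma and Noether's theorem on invariants, $R$ is finite over $Z$. By \eqref{centre} and \eqref{vanish} we have $\delta(Z)=0$. This proves (i).

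Lemma \ref{lemInner} now applies to $\Frac(A_{i-1})$ for each $i\le j$, and gives elements $a_i$. Put $t_i=X_i-a_i$. Then $t_ir=\sigma_i(r)t_i$ for $r\in\Frac(A_{i-1})$. By \eqref{gdelta} and uniqueness, $g(t_i)=\chi_i(g)t_i$ for $g\in H_i$. So the $t_i$ satisfy the relations of the $T_i$. With $k=j-1$, the ring $\Frac(R)$ is the division ring of the quantum affine space on $t_1,\dots,t_k$. Thus
\[
\Frac(R)=\bigoplus_{0\le e_i<L}E\,t^e,\qquad\text{where }E=\K(t_1^L,\dots,t_k^L)\text{ is central}.
\]

Suppose $\delta\neq0$, and put $a=a_j$ and $\tau=\sigma^\ell$. Since $t_ja=q^{-1}at_j$, the $q$-binomial theorem gives $x^\ell=t_j^\ell+a^\ell$. Hence $x^\ell r=\tau(r)x^\ell+\ad_\tau(a^\ell)(r)$, and so $\delta^\ell=\ad_\tau(a^\ell)$. We shall replace $a^\ell$ by an element of $R$.

Order $\Z^k$ lexicographically, comparing last coordinates first. For $0\ne r=\sum\kappa_eX^e\in R$, let $\deg r$ be the largest $e$ with $\kappa_e\ne0$, and put $\lt(r)=\kappa_eT^e$. The map $\lt$ is multiplicative, so $\lt$ and $\deg$ extend to the nonzero elements of $\Frac(R)$. We have $\lt(t_i)=T_i$, and $\lt$ commutes with $\tau$.

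Define scalars $\rho_i(e)$ by $T^eT_i=\rho_i(e)\tau(T_i)T^e$. Call $e$ \emph{trivial} if $\rho_i(e)=1$ for all $i\le k$. This depends only on $e$ modulo $L$. Comparing leading terms gives
\begin{equation}\label{degad}
\deg c=e\ \text{ and }\ \rho_i(e)\ne1\quad\Longrightarrow\quad\deg\bigl(\ad_\tau(c)(X_i)\bigr)=e+\varepsilon_i .
\end{equation}
Let $\mathcal N$ be the sum of the $Et^e$ with $e$ trivial, and let $\mathcal N'$ be the sum of the others. Let $\pi$ be the projection onto $\mathcal N'$ along $\mathcal N$. It commutes with $\tau$, and $\ad_\tau$ vanishes on $\mathcal N$. The degrees of the nonzero elements of $Et^e$ are congruent to $e$ modulo $L$. So nonzero elements of $\mathcal N'$ have nontrivial degree, and $\pi$ preserves leading terms of nontrivial degree.

Let $0\ne c\in\mathcal N'$ satisfy $\tau(c)=c$ and $\ad_\tau(c)(R)\subseteq R$. We claim that $e=\deg c$ lies in $\N^k$. Suppose $e_h<0$. By \eqref{degad}, $e+\varepsilon_i\in\N^k$ whenever $\rho_i(e)\ne1$. As $e$ is nontrivial, $h$ is the one and only index with $\rho_h(e)\ne1$, and $e_h=-1$. But $T^e$ is fixed by $\tau$ and commutes with itself, so $\prod_i\rho_i(e)^{e_i}=1$. This gives $\rho_h(e)=1$, a contradiction, and the claim follows.

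If $\lt(c)=\kappa T^e$, then $c-\kappa\pi(X^e)$ is either zero or satisfies the same conditions as $c$ with smaller degree. Start from $c=\pi(a^\ell)$. Since $\N^k$ is well ordered, the process stops, and we obtain $a^\ell-b\in\mathcal N$ for some $b$ in the span of the $X^e$ with $e\in\N^k$ nontrivial. Thus $\delta^\ell=\ad_\tau(b)$, and $zr=\tau(r)z$ for $r\in R$.

By \eqref{degad}, $\ad_\tau$ is injective on this span. So \eqref{gdelta} gives $g(b)=\chi(g)^\ell b$ for $g\in H_j$, and $\sigma\delta\sigma^{-1}=q^{-1}\delta$ gives $\sigma(b)=b$. Since $\tau(a)=a$, the elements of $\mathcal N$ commute with $a$, and hence so does $b$. Therefore $\delta(b)=ab-\sigma(b)a=0$ and $zx=xz$. This proves (ii).

Finally, $S$ is finite over the central subalgebra $Z[z^L]$, or over $Z[x^L]$ if $\delta=0$.
\end{proof}

\subsection{One step of the algorithm}

An \emph{orbit ideal} of $R$ is the intersection $I$ of a $\sigma$-orbit of prime ideals. We call it \emph{stable} if $\delta(I)\subseteq I$. The ideal $I\cap Z$ is prime; let $F$ be the fraction field of $Z/(I\cap Z)$. Then
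\[
B_I:=\Frac(R/I)=(R/I)\otimes_ZF
\]
is the product of the rings $\Frac(R/\mathfrak p)$ over the primes $\mathfrak p$ in the orbit. It is finite-dimensional over $F$ and has no proper nonzero $\sigma$-stable ideal.

By \eqref{leibniz}, the sets $I_k=\{r\in R\mid\delta^i(r)\in I\text{ for }0\le i<k\}$ are $\sigma$-stable ideals, and $I^k\subseteq I_k$. Put $I^\circ=I_\ell$, or $I^\circ=I$ if $\delta=0$. By Proposition \ref{propPower}(ii), $\delta^\ell$ preserves $I$, so $I^\circ$ is $\delta$-stable. It contains $I\cap Z$ and a power of $I$. We set
\[
R_I=(R/I^\circ)\otimes_ZF,\qquad M=(I/I^\circ)\otimes_ZF,\qquad S_I=R_I[x;\sigma,\delta].
\]
Thus $M$ is nilpotent and $R_I/M=B_I$. A prime $P$ of $S$ \emph{lies over} $I$ if $I^\circ\subseteq P$ and $P\cap Z=I\cap Z$.

\begin{lemma}\label{lemOver}
Each prime of $S$ lies over exactly one orbit ideal. The primes lying over $I$ correspond bijectively to the primes of $S_I$, and corresponding quotients have the same Goldie quotient ring.
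\end{lemma}
\begin{proof}
The second statement holds because $S_I$ is a central localisation of $S/I^\circ S$. For the first, let $F$ be the fraction field of $Z/(P\cap Z)$. The orbit ideals $I$ with $I\cap Z=P\cap Z$ correspond to the finitely many $\sigma$-orbits of maximal ideals in the finite-dimensional algebra $R\otimes_ZF$. In that algebra the ideals generated by the $I^\circ$ are pairwise comaximal and have nilpotent product. They are stable under $\sigma$ and $\delta$, so the ideals they generate in $S\otimes_ZF$ have the same two properties. The prime generated by $P$ therefore contains exactly one of them.
\end{proof}

\begin{theorem}\label{thmStep}
Let $I$ be an orbit ideal of $R$.
\begin{enumerate}[(I)]
\item If $I$ is stable, then $M=0$ and $S_I=B_I[t;\sigma]$, where $t=x-a_I$ and $a_I$ is given by Lemma \ref{lemInner}.
\item If $I$ is not stable, let $V$ be the $\K$-span of $1,x,\dots,x^{\ell-1}$. Then left multiplication on $S_I/S_IM$ gives an isomorphism
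\[
S_I\cong\End_\K(V)\otimes B_I[z;\sigma^\ell].
\]
\item Under these identifications, the isomorphism $S_I\to S_{g(I)}$ induced by $g\in H_j$ acts by $g$ on $B_I$, by $\Ad g$ on $\End_\K(V)$, and by $t\mapsto\chi(g)t$ or $z\mapsto\chi(g)^\ell z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(I) Here $I^\circ=I$, and we apply Lemma \ref{lemInner}.

(II) Put $C=B_I[z;\sigma^\ell]$. The elements $x^iz^k$ with $0\le i<\ell$ and $k\geq0$ form a basis of $S_I$ as a right $R_I$-module. Hence $S_I/S_IM$ is an $(S_I,C)$-bimodule, free over $C$ on $1,x,\dots,x^{\ell-1}$. This gives a homomorphism $\rho:S_I\to M_\ell(C)$, and $\rho(z)$ is the scalar matrix $z$. We index rows and columns by $0,\dots,\ell-1$.

Let $M_k=\{r\in R_I\mid\delta^i(r)\in M\text{ for }0\le i<k\}$. Then $M_0=R_I$, $M_1=M$, $M_\ell=0$ and $M^k\subseteq M_k$. The map $\delta^k$ embeds $M_k/M_{k+1}$ in $B_I$, so
\begin{equation}\label{dimbound}
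\dim_FR_I\le\ell\dim_FB_I .
\end{equation}
By \eqref{leibniz}, the image of this embedding is a $\sigma$-stable ideal, so it is $0$ or $B_I$. For $k=1$ it is nonzero because $I$ is not stable. So there is $y\in M$ with $\delta(y)\equiv1$ modulo $M$. Induction using \eqref{leibniz} gives $\delta^k(y^k)\equiv(k)!_q$ modulo $M$. Since $(\ell-1)!_q\neq0$, the map $\delta^{\ell-1}$ sends $M_{\ell-1}$ onto $B_I$.

Let $r\in M_{\ell-1}$. Iterating $rx=x\sigma^{-1}(r)-\delta\sigma^{-1}(r)$, we find that modulo $S_IM$,
\[
rx^i\equiv0\quad(i<\ell-1),\qquad rx^{\ell-1}\equiv(-\delta\sigma^{-1})^{\ell-1}(r).
\]
So the image of $\rho$ contains $E_{0,\ell-1}B_I$, where the $E_{i,h}$ are matrix units. Multiplying by $\rho(x^i)$ on the left and by powers of $\rho(z)$ on the right, we see that it contains $E_{i,\ell-1}C$ for all $i$. For $c\in C$ and $h<\ell$ we have
\[
E_{i,\ell-1}c\,\rho(x^h)\in E_{i,\ell-1-h}c+\sum_{p>\ell-1-h}E_{i,p}C .
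\]
Induction on $h$ now shows that $\rho$ is onto.

The map $\rho$ is linear over $F[z^L]$. Its source and target are free over this ring, of ranks $\ell L\dim_FR_I$ and $\ell^2L\dim_FB_I$. By \eqref{dimbound}, the surjection $\rho$ is an isomorphism.

(III) By \eqref{gdelta}, $g(I^\circ)=g(I)^\circ$. In case (I), uniqueness gives $g(a_I)=\chi(g)a_{g(I)}$. In case (II), $g(z)=\chi(g)^\ell z$, and $g$ acts on $S_I/S_IM=V\otimes C$ as $g\otimes g$.
\end{proof}

\section{Canonical Embedding of the prime spectrum}\label{secEmbedding}

\begin{theorem}\label{thmMain}
Let $A$ satisfy Hypothesis \ref{hyp}. There is an injective map
\[
\Psi:\Spec(A)\longrightarrow\bigsqcup_J\Spec(A'_J),\qquad P\longmapsto(J,Q),
\]
together with $\K$-algebra isomorphisms
\[
\theta_P:\Frac(A/P)\longrightarrow\End_\K(V_J)\otimes\Frac(A'_J/Q).
\]
For $g\in H_N$ we have $\Psi(g(P))=(J,g(Q))$ and $\theta_{g(P)}\circ g=(\Ad g\otimes g)\circ\theta_P$.
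\end{theorem}
\begin{proof}
We construct the map $\Psi_j$ and the isomorphisms for $A_j$ by induction on $j$. The case $j=0$ is trivial. We keep the notation of Section \ref{secDDA}.

Let $I$ be an orbit ideal of $R$. Since $\sigma\in H_{j-1}$, the map $\Psi_{j-1}$ sends the primes of its orbit bijectively onto a $\sigma$-orbit of primes in a single algebra $R'=(A_{j-1})'_{J'}$. Let $I'$ be their intersection and put $B'=\Frac(R'/I')$. The product of the isomorphisms $\theta_{\mathfrak p}$ over the orbit identifies $B_I$ with $\End_\K(V_{J'})\otimes B'$. It identifies $\sigma$ with $\Ad\sigma_V\otimes\sigma$, where $\sigma_V$ is the action of $\sigma$ on $V_{J'}$.

If $I$ is stable, put $J=J'$, $n=1$ and $y=t$. Otherwise put $J=J'\cup\{j\}$, $n=\ell$ and $y=z$. Sending $y$ to $\sigma_V^n\otimes T_j^n$ gives an isomorphism
\[
B_I[y;\sigma^n]\cong\End_\K(V_{J'})\otimes B'[T_j^n;\sigma^n].
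\]
In the second case $V_J\cong V\otimes V_{J'}$. So in both cases Theorem \ref{thmStep} yields
\begin{equation}\label{SI}
S_I\cong\End_\K(V_J)\otimes B'[T_j^n;\sigma^n].
\end{equation}
These isomorphisms are compatible with $H_j$, by Theorem \ref{thmStep}(III), the inductive hypothesis, and the fact that $H_j$ commutes with $\sigma_V$.

Now $(A_j)'_J=R'[T_j^n;\sigma^n]$. The $\sigma$-fixed centre of $R'$ is central in this algebra, and $R'$ is finite over it. So the proof of Lemma \ref{lemOver}, with zero derivation, applies. It shows that each prime of $(A_j)'_J$ lies over exactly one $\sigma$-orbit ideal of $R'$, and that the primes over $I'$ correspond to the primes of $B'[T_j^n;\sigma^n]$, with the same Goldie quotient rings.

Therefore \eqref{SI} gives a bijection $P\mapsto Q$ from the primes of $S$ over $I$ onto the primes of $(A_j)'_J$ over $I'$, together with isomorphisms $\theta_P$. We put $\Psi_j(P)=(J,Q)$. This pair determines $J'$ and $I'$. It then determines $I$, since $\Psi_{j-1}$ is injective, and so it determines $P$.
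\end{proof}

The proof also describes the image recursively.

\begin{proposition}\label{propImage}
Let $Q$ be a prime of $(A_j)'_J$, lying over the orbit ideal $I'$ of $(A_{j-1})'_{J\setminus\{j\}}$.
\begin{enumerate}[(i)]
\item $(J,Q)$ is in the image of $\Psi_j$ if and only if $I'$ corresponds under $\Psi_{j-1}$ to an orbit ideal $I$ of $A_{j-1}$, where $I$ is stable if $j\notin J$ and is not stable if $j\in J$.
\item For $i<j$, we have $T_i^{n_i}\in Q$ if and only if $T_i^{n_i}\in I'$.
\item If $\Psi_j(P)=(J,Q)$ with $j\notin J$, then $T_j\in Q$ if and only if $t\in PS_I$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (i) and (iii) restate the construction. For (ii), $T_i^{n_i}$ is a normal $\sigma$-eigenvector, so its image in $B'$ is zero or a unit.
\end{proof}

\begin{corollary}\label{corPI}
Let $\Psi(P)=(J,Q)$, and let $\Gamma_P\le\Z^N$ be generated by the $n_j\varepsilon_j$ with $T_j^{n_j}\notin Q$. Then
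\[
\PI(A/P)=h(\Gamma_P)\prod_{j\in J}\ell_j .
\]
Moreover, $P$ is maximal if and only if $Q$ is maximal, and $P$ is completely prime if and only if $J=\emptyset$ and $Q$ is completely prime.
\end{corollary}
\begin{proof}
The generators of $A'_J$ outside $Q$ are normal, hence regular modulo $Q$. Inverting them turns $A'_J/Q$ into a prime quotient of the quantum torus attached to $\Gamma_P$. This gives the formula. A prime of an affine PI algebra is maximal exactly when its Goldie quotient ring is finite-dimensional over $\K$, and it is completely prime exactly when that ring is a division ring.
\end{proof}

\begin{remark}
In general the image of $\Psi$ is not determined by which generators lie in $Q$. Let $X_1$ be central and let $X_3X_2=qX_2X_3+f(X_1)$, where $f$ is any polynomial and $q\ne1$ is a root of unity. The orbit ideal $\langle X_1-c,X_2\rangle$ is stable exactly when $f(c)=0$. We show next that nothing of this kind happens for quantum Schubert cells.
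\end{remark}

\section{The image of the embedding for quantum Schubert cells}\label{secSchubert}

\subsection{The algebras}

Let $\g$ be a finite-dimensional complex semisimple Lie algebra with Weyl group $W$, root lattice $\cQ$, simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$. Short roots satisfy $(\alpha,\alpha)=2$, and $\le$ on weights is the dominance order. We use the conventions of \cite{Jantzen} for $U_v(\g)$ over $\mathbb Q(v)$. Thus $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. Put $\cA=\Z[v^{\pm1}]$.

Fix a reduced word $w=s_{i_1}\cdots s_{i_N}$, and extend it to a reduced word of length $N_0$ for the longest element of $W$. Put $w_k=s_{i_1}\cdots s_{i_k}$, $\beta_k=w_{k-1}\alpha_{i_k}$ and $v_k=v^{(\beta_k,\beta_k)/2}$. Let $E_{\beta_k},F_{\beta_k}$ be Lusztig's root vectors, and set $X_k=(v_k-v_k^{-1})F_{\beta_k}$, of degree $\beta_k$. We need the following known facts.

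\begin{enumerate}[(F1)]
\item The ordered monomials in $X_1,\dots,X_k$ are a basis of an $\cA$-algebra. For $j<k$, the element $X_kX_j-v^{-(\beta_k,\beta_j)}X_jX_k$ is an $\cA$-combination of monomials in $X_{j+1},\dots,X_{k-1}$. This is the integral Levendorskii--Soibelman formula; see \cite[Theorem 4.27]{Kimura} and \cite[Theorem 5.2]{GY}.
\item The quasi-$R$-matrix $\Theta=\sum_\nu\Theta_\nu$, with $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$, satisfies
\[
\Theta^{-1}=\Xi_1\cdots\Xi_{N_0},\qquad\Xi_k=\sum_{r\ge0}v_k^{r(r-1)/2}X_k^r\otimes E_{\beta_k}^{(r)},
\]
and $(1\otimes\Delta)\Theta=\Theta_{12}\sum_\nu(1\otimes K_\nu\otimes1)(\Theta_\nu)_{13}$. For finite-dimensional modules of type 1, the map $m'\otimes m\mapsto v^{-(\zeta,\zeta')}\Theta(m\otimes m')$ is a module isomorphism, where $\zeta,\zeta'$ are the weights of $m,m'$. See \cite[7.3, 7.4, 8.30]{Jantzen}. The fractional powers of $v$ will cancel below.
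\item The simple module $V(\lambda)$ has a free $\cA$-form $V(\lambda)_\cA$, generated by a highest weight vector under divided powers. It is stable under the braid group and under divided powers of root vectors. The embedding $V(\lambda+\lambda')_\cA\to V(\lambda)_\cA\otimes V(\lambda')_\cA$ splits over $\cA$. See \cite[Chapters 27 and 41]{Lusztig}.
\end{enumerate}

Let $q\in\K^*$ be a root of unity with $q^{(\alpha,\alpha)}\ne1$ for all roots $\alpha$. The \emph{quantum Schubert cell algebra} $A=U_q[w]$ is the specialisation at $v=q$ of the algebra in (F1) with $k=N$. It is $\cQ$-graded, and $\sigma_k$ acts in degree $\gamma$ by $q^{-(\beta_k,\gamma)}$. It satisfies Hypothesis \ref{hyp} with $q_k=q^{(\beta_k,\beta_k)}$. The longest element gives $U_q^-(\g)\cong U_q^+(\g)$, and suitable permutations give the algebras of quantum matrices \cite{MC}.

\subsection{Matrix coefficients}

A functional on a module has \emph{weight} $\mu$ if it vanishes on all other weight spaces. All functionals below are homogeneous and $\cA$-valued on the $\cA$-form. For an extremal weight $\mu=y\lambda$ with $y\in W$, let $m_\mu$ generate the $\mu$-weight space of $V(\lambda)_\cA$, and let $\xi_\mu$ be the dual functional. The letters $e,e'$ denote signed powers of $v$, or of $q$ after specialising. Their values may change from line to line.

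Put $c(\xi,m)=(\mathrm{id}\otimes\xi)\bigl(\Theta^{-1}(1\otimes m)\bigr)$. This is natural with respect to module maps. If $\xi,\xi',m,m'$ have weights $\mu,\mu',\zeta,\zeta'$, then $c(\xi,m)$ has degree $\mu-\zeta$, and (F2) gives
\begin{equation}\label{product}
c(\xi\otimes\xi',m\otimes m')=v^{(\mu'-\zeta',\,\mu)}\,c(\xi',m')\,c(\xi,m).
\end{equation}
For $\xi$ on $V(\lambda)$ we write $c_k(\xi)=c(\xi,m_{w_k\lambda})$. By consideration of weights,
\begin{equation}\label{kill}
F_{\beta_h}m_{w_k\lambda}=0\quad(h\le k),\qquad E_{\beta_h}m_{w_k\lambda}=0\quad(h>k).
\end{equation}
So only $\Xi_1,\dots,\Xi_k$ contribute to $c_k(\xi)$. It is therefore an $\cA$-combination of monomials in $X_1,\dots,X_k$, and we use the same symbol for its image in $A_k$.

\begin{lemma}\label{lemCoeff}
Let $1\le k\le N$, and put $s=s_{i_k}$, $\omega=\omega_{i_k}$ and $\lambda'=\omega+s\omega$. The weight $\lambda'$ is dominant and fixed by $s$.
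\begin{enumerate}[(i)]
\item If $s\lambda=\lambda$, then $c_k=c_{k-1}$ on functionals on $V(\lambda)$. For $\xi$ on $V(\omega)$ we have $c_k(\xi)\in e\,c_{k-1}(\xi)X_k+A_{k-1}$.
\item If $\xi$ has weight $\mu$ on $V(\lambda)$ and $j\le k$, then
\[
c_k(\xi)X_j-q^{(w_k\lambda+\mu,\,\beta_j)}X_jc_k(\xi)\in\sum_\eta c_k(\eta)A_k,
\]
where $\eta$ runs over the functionals on $V(\lambda)$ of weight greater than $\mu$.
\item There is a module map $\kappa:V(\lambda')\to V(\omega)\otimes V(\omega)$, preserving $\cA$-forms, such that for all $y\in W$
\[
\kappa(m_{y\lambda'})=e\,m_{y\omega}\otimes m_{ys\omega}+e'\,m_{ys\omega}\otimes m_{y\omega}.
\]
For functionals $\xi,\eta$ on $V(\omega)$ we have
\[
c_{k-1}\bigl((\xi\otimes\eta)\kappa\bigr)=e\,c_{k-1}(\eta)c_k(\xi)+e'\,c_k(\eta)c_{k-1}(\xi).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim holds because $w_k\lambda=w_{k-1}\lambda$. The second follows from
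\[
\Xi_k(1\otimes m_{w_k\omega})=1\otimes m_{w_k\omega}+e\,X_k\otimes m_{w_{k-1}\omega}.
\]

(ii) Put $\zeta=w_k\lambda$, $\zeta'=w_j\omega_{i_j}$ and $\mu'=w_{j-1}\omega_{i_j}=\zeta'+\beta_j$. Write $m=m_\zeta$, $m'=m_{\zeta'}$ and $\xi'=\xi_{\mu'}$. The algebra $A_{j-1}$ is zero in degree $\beta_j$, because $w_{j-1}^{-1}$ makes $\beta_1,\dots,\beta_{j-1}$ negative and $\beta_j$ positive. So (i) gives $c(\xi',m')=eX_j$.

Since $j\le k$, \eqref{kill} shows that every $\Xi_h$ fixes $m\otimes m'$, and hence so does $\Theta$. Moreover $\Theta$ preserves $\cA$-forms, and $(\xi\otimes\xi')\Theta-\xi\otimes\xi'$ is a sum of terms $\eta\otimes\eta'$ with $\eta$ of weight greater than $\mu$. Apply naturality to the isomorphism in (F2), and then use \eqref{product}. We obtain
\[
v^{-(\zeta,\zeta')+(\beta_j,\mu)}c(\xi',m')c(\xi,m)=v^{-(\zeta,\mu')}c(\xi,m)c(\xi',m')+\cdots .
\]
The omitted terms are $\cA$-multiples of $v^{-(\zeta,\mu')}c(\eta,m)c(\eta',m')$. Multiplying by $v^{(\zeta,\mu')}$ and specialising gives (ii).

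(iii) The vector $m_\omega\otimes F_{i_k}m_\omega-v_kF_{i_k}m_\omega\otimes m_\omega$ is a highest weight vector of weight $\lambda'$, and it defines $\kappa$. To prove the first formula we may assume $ys>y$, and we use induction on the length of $y$. Write $y=s_iy'$ with $y'<y$. Then $y's>y'$ and $s_iy's>y's$. So $E_i$ kills $m_{y'\omega}$ and $m_{y's\omega}$, whose weights pair with $\alpha_i^\vee$ to give integers $n,n'\geq0$. The operator $F_i^{(n+n')}$ acts on their tensor product, in either order, as a power of $v$ times the tensor product of the two top divided powers. This gives the first formula. The second follows from it with $y=w_{k-1}$, by naturality and \eqref{product}.
\end{proof}

\begin{definition}
A homomorphism from $A_k$ to a ring has \emph{position $u\in W$ at $\lambda$} if it kills $c_k(\xi)$ for every $\xi$ on $V(\lambda)$ of weight $\mu\not\le u\lambda$, and sends $c_k(\xi_{u\lambda})$ to a unit. A prime $P$ of $A_k$ has \emph{position $u$} if $A_k\to\Frac(A_k/P)$ has position $u$ at every dominant $\lambda$.
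\end{definition}

It is enough to check this at the fundamental weights. Indeed, the embedding in (F3) sends $m_{y(\lambda+\lambda')}$ to $e\,m_{y\lambda}\otimes m_{y\lambda'}$, by the computation in the proof of (iii). Since it splits, every functional on $V(\lambda+\lambda')_\cA$ extends to the tensor product. So \eqref{product} shows that position $u$ at $\lambda$ and at $\lambda'$ implies position $u$ at $\lambda+\lambda'$. Note also that position is preserved by $\sigma_{k+1}$, because the $c_k(\xi)$ are homogeneous.

\subsection{The classification}

\begin{proposition}\label{propDescent}
Let $I$ be an orbit ideal of $A_{k-1}$ whose primes have position $u$. Put $s=s_{i_k}$, and let $P$ be a prime of $A_k$ lying over $I$.
\begin{enumerate}[(i)]
\item If $us>u$, then $I$ is stable. The prime $P$ has position $us$ if $t\in PS_I$, and position $u$ otherwise.
\item If $us<u$, then $I$ is not stable, and $P$ has position $us$.
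\end{enumerate}
\end{proposition}
\begin{proof}
We work in $S_I$, with the notation of Section \ref{secDDA} for $j=k$, except that $q$ keeps its present meaning. By Theorem \ref{thmStep}, the module $S_I/S_IM$ is faithful. A normal element of $S_I$ lying in $S_IM$ annihilates this module, so it is zero. We deduce the following.

\smallskip
\noindent$(\ast)$ \emph{Fix $\lambda$ and a weight $\mu_0$. If $c_k(\xi)\in S_IM$ for all $\xi$ on $V(\lambda)$ of weight $\mu\not\le\mu_0$, then all these $c_k(\xi)$ vanish in $S_I$.}
\smallskip

\noindent Indeed, a nonzero one of maximal weight would be normal by Lemma \ref{lemCoeff}(ii).

Suppose $s\lambda=\lambda$. By Lemma \ref{lemCoeff}(i), $(\ast)$ and the nilpotence of $M$, the map $A_k\to S_I$ has position $u$ at $\lambda$, and equally position $us$. It remains to consider $\omega=\omega_{i_k}$.

For $\xi$ of weight $\nu$ on $V(\omega)$, put $f(\xi)=c_{k-1}(\xi)$ and $g(\xi)=c_k(\xi)$. Put $\xi_0=\xi_{u\omega}$ and $D=f(\xi_0)$. Then $D$ is a unit of $R_I$, and $f(\xi)\in M$ if $\nu\not\le u\omega$. Lemma \ref{lemCoeff}(iii) gives
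\begin{equation}\label{plucker}
p(\xi)=e\,Dg(\xi)+e'\,g(\xi_0)f(\xi),\qquad\text{where }p(\xi)=c_{k-1}\bigl((\xi\otimes\xi_0)\kappa\bigr).
\end{equation}
We have position $u$ at $\lambda'$, and $u\lambda'=u\omega+us\omega$. So $p(\xi)=0$ if $\nu\not\le us\omega$. By the first formula of Lemma \ref{lemCoeff}(iii), $p(\xi_{us\omega})$ is a unit.

Let $y$ be the shorter of $u$ and $us$, so that $y\omega$ is the larger of $u\omega$ and $us\omega$. If $\nu\not\le y\omega$, then \eqref{plucker} gives $g(\xi)\in S_IM$. By $(\ast)$ these $g(\xi)$ vanish. By Lemma \ref{lemCoeff}(i), so do the corresponding $f(\xi)$. Hence $G=g(\xi_{y\omega})$ satisfies
\begin{equation}\label{Gnormal}
GX_j=q^{(w_k\omega+y\omega,\,\beta_j)}X_jG\qquad(j\le k).
\end{equation}

(i) Here $y=u$. By Lemma \ref{lemCoeff}(i), $G=eD(x-a)$ for some $a\in R_I$. Comparing degrees gives $\sigma(a)=q_k^{-1}a$. By Lemma \ref{lemCoeff}(ii) for $k-1$, the unit $D$ commutes with each $X_j$, $j<k$, up to a scalar. By \eqref{Gnormal}, so does $x-a$. Comparing coefficients of $x$ shows that $(x-a)X_j=\sigma(X_j)(x-a)$. Thus $\delta=\ad_\sigma(a)$ on $R_I$. It follows that $\delta(M)\subseteq M$, that $I$ is stable, and that $t=x-a$.

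If $t\notin PS_I$, then $G$ is a unit in $\Frac(A_k/P)$, and $P$ has position $u$. If $t\in PS_I$, then $g(\xi_0)=G$ vanishes modulo $P$. Then \eqref{plucker} becomes $p(\xi)=eDg(\xi)$, and $P$ has position $us$.

(ii) Here $y=us$ and $f(\xi_{us\omega})\in M$. So \eqref{plucker} gives $S_I=S_IG+S_IM$. Since $S_IG$ is an ideal and $M$ is nilpotent, $G$ is a unit of $S_I$. Hence $P$ has position $us$.

Suppose that $I$ were stable. Then $M=0$, so $G\in B_I$ by Lemma \ref{lemCoeff}(i). Its degree is $us\omega-w_k\omega$. From $tG=\sigma(G)t$ we get
\[
GtG^{-1}=q^{(us\omega-w_k\omega,\,\beta_k)}t .
\]
On the other hand, \eqref{Gnormal} shows that conjugation by $G$ preserves $B_I$, commutes with $\sigma$, and multiplies $x$ by $q^{(us\omega+w_k\omega,\,\beta_k)}$. By the uniqueness in Lemma \ref{lemInner}, it multiplies $a_I$, and hence $t$, by the same scalar. Therefore $q^{2(w_k\omega,\beta_k)}=1$. But $2(w_k\omega,\beta_k)=-(\beta_k,\beta_k)$, so this contradicts the assumption on $q$.
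\end{proof}

The following notion is Deodhar's \cite{Deodhar}.

\begin{definition}
Given a word $\mathbf e\in\{+,\circ,-\}^N$, put $u_0=1$. Put $u_k=u_{k-1}$ if $e_k=\circ$, and $u_k=u_{k-1}s_{i_k}$ otherwise. The word is \emph{distinguished} if $e_k=-$ holds exactly when $u_{k-1}s_{i_k}<u_{k-1}$. Let $J^+,J^\circ,J^-$ be the sets of places of the three letters, and put $u(\mathbf e)=u_N$. Let $B_{\mathbf e}$ be the algebra generated by the $T_k^{\pm1}$ with $k\in J^\circ$ and the $T_k^{\ell_k}$ with $k\in J^-$.
\end{definition}

We identify $\Spec(B_{\mathbf e})$ with the set of primes of $A'_{J^-}$ that contain $T_k$ for all $k\in J^+$ and for no $k\in J^\circ$.

\begin{theorem}\label{thmSchubert}
Let $\K$ be any field, and let $q\in\K^*$ be a root of unity with $q^{(\alpha,\alpha)}\ne1$ for all roots $\alpha$. Then $\Psi$ is a bijection
\[
\Spec(U_q[w])\longrightarrow\bigsqcup_{\mathbf e\ \mathrm{distinguished}}\Spec(B_{\mathbf e}).
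\]
If $P$ corresponds to $Q\in\Spec(B_{\mathbf e})$, then $P$ has position $u(\mathbf e)$, and $\Frac(U_q[w]/P)$ is the algebra of matrices of size $\prod_{k\in J^-}\ell_k$ over $\Frac(B_{\mathbf e}/Q)$.
\end{theorem}
\begin{proof}
We use induction on $N$. The zero ideal of $A_0$ has position $1$. Let $\mathbf e'$ be a distinguished word of length $N-1$. The set $\Spec(B_{\mathbf e'})$ is stable under $\sigma_N$, and by induction it lies in the image of $\Psi_{N-1}$. By Proposition \ref{propDescent}, the corresponding orbit ideals are all stable if $u_{N-1}s_{i_N}>u_{N-1}$, and none of them is stable otherwise.

By Proposition \ref{propImage}, in the first case the primes over them map onto $\Spec(B_{\mathbf e'\circ})\sqcup\Spec(B_{\mathbf e'+})$. In the second case they map onto $\Spec(B_{\mathbf e'-})$. Their positions are given by Proposition \ref{propDescent}, and the last claim is Theorem \ref{thmMain}.
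\end{proof}

In particular, the set of strata does not depend on $\K$ or $q$. The completely prime ideals all come from words without the letter $-$. Such words also index the Cauchon diagrams in the generic case \cite{MC}.

\section{PI degree of prime quotients of quantum Schubert cells}\label{secPI}

In this section $q$ has order $\ell$, and $P$ is a prime of $U_q[w]$ corresponding to $Q\in\Spec(B_{\mathbf e})$. Put $u=u(\mathbf e)$, and write $\len$ for the length function on $W$. Counting letters gives
\begin{equation}\label{length}
\len(w)-\len(u)=|J^\circ|+2|J^-| .
\end{equation}
For a set $D$ of indices, let $\tau_D$ be the product of the reflections $s_{\beta_k}$, $k\in D$, with the smallest index acting first. Deleting the letters in $J^\circ$ from $w$ leaves $u$, so $\tau_{J^\circ}=wu^{-1}$.

We compute $h(\Gamma_P)$ by a reflection argument of the kind used over $\mathbb Q$ in \cite{BCL}. For $x\in(\Z/\ell)^N$ put
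\[
\gamma=\sum_ix_i\beta_i,\qquad\gamma_k=\gamma-2\sum_{i\le k}x_i\beta_i ,
\]
so that $\gamma_0=\gamma$ and $\gamma_N=-\gamma$. A direct calculation gives
\begin{equation}\label{comm}
T_kT^x=q^{(\beta_k,\gamma_{k-1})-(\beta_k,\beta_k)x_k}\,T^xT_k .
\end{equation}

\begin{theorem}\label{thmOdd}
Let $\ell$ be odd, and prime to $3$ if $\g$ has a factor of type $G_2$. Then
\[
\PI(U_q[w]/P)^2=\frac{\ell^{\,\len(w)-\len(u)}}{\bigl|\ker\bigl(u+w:\cQ/\ell\cQ\to\cQ/\ell\cQ\bigr)\bigr|}.
\]
\end{theorem}
\begin{proof}
All $\ell_k$ equal $\ell$, and the $T_k^\ell$ are central. So $h(\Gamma_P)^2$ is $\ell^{|J^\circ|}$ divided by the number of $x\in(\Z/\ell)^{J^\circ}$ for which $T^x$ commutes with all $T_k$, $k\in J^\circ$. By \eqref{comm}, this condition says that $2x_k=\langle\gamma_{k-1},\beta_k^\vee\rangle$ for $k\in J^\circ$. It implies $\gamma_k=s_{\beta_k}\gamma_{k-1}$ for these $k$. So $\gamma$ determines $x$, and $\tau_{J^\circ}\gamma=-\gamma$.

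Conversely, let $\gamma\in\cQ/\ell\cQ$ satisfy $\tau_{J^\circ}\gamma=-\gamma$. Define the $\gamma_k$ and $x_k$ by the same equations. Then $2\sum x_k\beta_k=\gamma-\tau_{J^\circ}\gamma=2\gamma$, so $x$ is a solution. Hence the solutions are counted by $\ker(1+wu^{-1})$. Now use Corollary \ref{corPI} and \eqref{length}.
\end{proof}

We turn to type $A_{n-1}$ and arbitrary $\ell>2$. Let $\ell'$ be the order of $q^2$. Each $\beta_k$ has the form $\varepsilon_a-\varepsilon_b\in\Z^n$, and we regard it as an edge joining $a$ and $b$. Given disjoint sets $D,E$ of indices, form the graph on $\{1,\dots,n\}$ with edges $\beta_k$, $k\in D\cup E$. Every cycle of the permutation $\tau_D$ lies in a connected component $C$ of this graph. Let $r$ be the total number of cycles of even length. Let $b_C$ be the number of cycles of odd length in $C$, including fixed points. Put $\nu(D,E)=\sum_C\nu_C$, where
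\[
\nu_C=\begin{cases}
0&\text{if $\ell$ is odd},\\
\lfloor(|C|-1)/2\rfloor&\text{if }\ell\equiv2\pmod4,\\
(|C|-b_C)/2&\text{if $4\mid\ell$ and }b_C>0,\\
|C|/2-1&\text{if $4\mid\ell$ and }b_C=0.
\end{cases}
\]

\begin{lemma}\label{lemTypeA}
For $\Gamma=\Z^D\oplus\ell'\Z^E$ we have $h(\Gamma)=2^{\nu(D,E)}(\ell')^{(|D|-r)/2}$.
\end{lemma}
\begin{proof}
For odd $\ell$, the kernel of $1+\tau_D$ on $(\Z/\ell)^n$ has $\ell^r$ elements, all with coordinate sum zero. So the proof of Theorem \ref{thmOdd} applies.

Let $\ell=2\ell'$. We count the image $\bar\Gamma_0$ of $\Gamma_0$ in $(\Z/\ell)^D\oplus(\ell'\Z/\ell\Z)^E$, a group of order $\ell^{|D|}2^{|E|}$. By \eqref{comm}, $x$ lies in $\bar\Gamma_0$ if and only if
\[
(\beta_k,\gamma_{k-1})=2x_k\quad(k\in D),\qquad(\beta_k,\gamma_{k-1})\text{ is even}\quad(k\in E).
\]
All $\gamma_k$ are congruent to $\gamma$ modulo $2$, and $\gamma_k=\gamma_{k-1}$ for $k\notin D$. So for $x\in\bar\Gamma_0$ the vector $\gamma\in(\Z/\ell)^n$ has three properties: its coordinates sum to zero on each component; they have constant parity on each component; and $\tau_D\gamma=-\gamma$. Let $\Omega$ be the set of vectors with these properties, and let $c$ be the number of components.

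Conversely, let $\gamma\in\Omega$, and define the $\gamma_k$ by successive reflections at the indices in $D$. All $(\beta_k,\gamma_{k-1})$ with $k\in D\cup E$ are even. So there are $2^{|D|+|E|}$ choices of $x$ with $2x_k=(\beta_k,\gamma_{k-1})$ for $k\in D$. For each choice, $\sum x_k\beta_k-\gamma$ is killed by $2$ and has sum zero on each component. Such vectors form a group of order $2^{n-c}$, which is generated by the $\ell'\beta_k$ with $k\in D\cup E$. Hence exactly $2^{|D|+|E|-n+c}$ of the choices satisfy $\sum x_k\beta_k=\gamma$, and these lie in $\bar\Gamma_0$. Therefore
\[
h(\Gamma)^2=(\ell')^{|D|}\,2^{n-c}/|\Omega| .
\]

We count $\Omega$ one component at a time. On a cycle of even length the coordinates of $\gamma$ alternate in sign. This gives $\ell'$ choices of each parity, all with sum zero. On a cycle of odd length the coordinates have a common value, $0$ or $\ell'$, which is also their sum. Thus $|\Omega|=(\ell')^r\prod_C\kappa_C$, with the following factors.

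If $\ell'$ is odd, even parity is always possible, and odd parity is possible exactly when $b_C$ is even. Each determines the values on the odd cycles. Since $b_C\equiv|C|\pmod 2$, we get $\kappa_C=2$ for even $|C|$ and $\kappa_C=1$ for odd $|C|$.

If $\ell'$ is even and $b_C=0$, then $\kappa_C=2$. If $\ell'$ is even and $b_C>0$, the parity must be even, and $\kappa_C=2^{b_C-1}$.

In every case $2^{|C|-1}/\kappa_C=4^{\nu_C}$, which proves the lemma.
\end{proof}

Corollary \ref{corPI} and \eqref{length} now give the following.

\begin{theorem}\label{thmTypeA}
Let $\g$ be of type $A$ and let $\ell>2$. Put $E=\{k\in J^-\mid T_k^{\ell'}\notin Q\}$, and let $r$ be the number of cycles of even length of $wu^{-1}$. Then
\[
\PI(U_q[w]/P)=2^{\nu(J^\circ,E)}\,(\ell')^{(\len(w)-\len(u)-r)/2}.
\]
\end{theorem}

\begin{remark}
For $m\times n$ quantum matrices we may take $\beta_{(i,j)}=\varepsilon_i-\varepsilon_{m+j}$. By \cite[Theorem 4.1]{LLR}, the quotient by a Cauchon ideal has PI degree $h(\Z^D)$, where $D$ is the set of white boxes of its diagram. Lemma \ref{lemTypeA} evaluates this for every $\ell>2$. For odd $\ell$ it gives \cite[Theorem 4.4]{LLR}, in which $mn$ should be read as the number of white boxes. For the zero ideal with $m=n$ and $\ell$ even it gives $2^{n-1}(\ell')^{n(n-1)/2}$, as found in \cite{JZ}.

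The lemma also controls the nonzero invariant factors $h_i$ of the commutation matrix of any set $D$ of boxes. We have $h(\Z^D)=\prod_i\ell/\gcd(h_i,\ell)$, with one factor for each pair of invariant factors, and odd $\ell$ shows that there are $(|D|-r)/2$ pairs. So $\prod_i\gcd(h_i,\ell)$ is the same for all $\ell$ divisible by $4$, and hence every $h_i$ is $1$, $2$ or $4$. It was shown in \cite{BLR} that they are powers of $2$.
\end{remark}

\section{Irreducible Representations}\label{secIrreps}

\begin{theorem}\label{thmIrreps}
Let $\K$ be algebraically closed and let $A$ satisfy Hypothesis \ref{hyp}. Up to isomorphism, the simple $A$-modules are the spaces $V_J\otimes Y$, where $Y$ is a simple $A'_J$-module with $(J,\operatorname{ann}Y)=\Psi(P)$ for some $P$, and $A$ acts through $\theta_P$. Each occurs once, and its dimension is $d_J\,h(\Gamma_P)$.

For $A=U_q[w]$, the simple modules correspond bijectively to the pairs consisting of a distinguished word $\mathbf e$ and a simple $B_{\mathbf e}$-module.
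\end{theorem}
\begin{proof}
Simple modules of an affine PI algebra are finite-dimensional, and they correspond to maximal ideals. By Corollary \ref{corPI}, $\Psi$ preserves and reflects maximality. For maximal $P$, the isomorphism $\theta_P$ reads $A/P\cong\End_\K(V_J)\otimes\End_\K(Y)$. The last statement follows from Theorem \ref{thmSchubert}.
\end{proof}

\subsection{Example: the irreducible representations of $U_q^+(\mathfrak{so}_5)$}

This algebra is the example of \cite[Section 5.1]{LLR}; its representations are also studied directly in \cite{BM}. Let $q^4\ne1$, let $\alpha_1$ be short, and take $w=s_1s_2s_1s_2$. The roots $\beta_k$ are $\alpha_1$, $2\alpha_1+\alpha_2$, $\alpha_1+\alpha_2$ and $\alpha_2$. Their products are
\[
(\beta_1,\beta_2)=(\beta_2,\beta_3)=(\beta_3,\beta_4)=2,\qquad(\beta_1,\beta_4)=-2,\qquad(\beta_1,\beta_3)=(\beta_2,\beta_4)=0 .
\]
The commutation matrix is twice a matrix of rank $2$ with entries in $\{0,\pm1\}$. So every prime quotient of $A'$ has PI degree $1$ or $\ell'$, where $\ell'$ is the order of $q^2$. We have $\ell_3=\ell'$, and $\ell_4=\ell''$ is the order of $q^4$. There are twelve distinguished words, and Theorem \ref{thmIrreps} gives these dimensions.
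\[
\begin{array}{l|l}
\text{words}&\text{dimension}\\ \hline
{\circ}{+}{+}{+},\quad{+}{+}{+}{\circ},\quad{+}{+}{+}{+}&1\\
{\circ}{\circ}{\circ}{\circ},\quad{\circ}{\circ}{\circ}{+},\quad{\circ}{\circ}{+}{\circ},\quad{\circ}{\circ}{+}{+},\quad{\circ}{+}{+}{\circ}&\ell'\\
{+}{\circ}{-}{\circ},\quad{+}{\circ}{-}{+}&\ell'\\
{\circ}{+}{\circ}{-},\quad{+}{+}{\circ}{-}&\ell''\text{ if }T_4^{\ell''}\text{ acts as zero, and }\ell'\text{ otherwise}
\end{array}
\]
If the order of $q$ is divisible by $4$, then $1<\ell''<\ell'$. In that case $U_q^+(\mathfrak{so}_5)$ has an irreducible representation whose dimension is not the PI degree of any prime quotient of $A'$. So no map $\Spec(A)\to\Spec(A')$ preserves PI degrees, and the matrix factor in Theorem \ref{thmMain} is necessary.

\begin{thebibliography}{DKP93}

\bibitem[BCL10]{BCL}
J.~Bell, K.~Casteels, and S.~Launois.
\newblock Primitive ideals in quantum Schubert cells: dimension of the strata.
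\newblock arXiv:1009.1347.

\bibitem[BLR22]{BLR}
J.~Bell, S.~Launois, and A.~Rogers.
\newblock Quantum Grassmannians and their associated quantum Schubert varieties at roots of unity.
\newblock arXiv:2212.03799.

\bibitem[BM]{BM}
S.~Bera and S.~Mukherjee.
\newblock $U_q^+(B_2)$ and its representations.
\newblock Preprint.

\bibitem[Cau03]{Cauchon}
G.~Cauchon.
\newblock Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques.
\newblock {\em J. Algebra}, 260:476--518, 2003.

\bibitem[DKP93]{DKP}
C.~De Concini, V.~G. Kac, and C.~Procesi.
\newblock Some quantum analogues of solvable Lie groups.
\newblock arXiv:hep-th/9308138.

\bibitem[DP93]{DP93}
C.~De Concini and C.~Procesi.
\newblock Quantum groups.
\newblock In {\em Lecture Notes in Math.} 1565, pages 31--140. Springer, 1993.

\bibitem[DP97]{DP97}
C.~De Concini and C.~Procesi.
\newblock Quantum Schubert cells and representations at roots of 1.
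\newblock In {\em Algebraic groups and Lie groups}, pages 127--160. Cambridge University Press, 1997.

\bibitem[Deo85]{Deodhar}
V.~V. Deodhar.
\newblock On some geometric aspects of Bruhat orderings I.
\newblock {\em Invent. Math.}, 79:499--511, 1985.

\bibitem[GL94]{GL}
K.~R. Goodearl and E.~S. Letzter.
\newblock Prime ideals in skew and $q$-skew polynomial rings.
\newblock {\em Mem. Amer. Math. Soc.}, 109(521), 1994.

\bibitem[GY21]{GY}
K.~R. Goodearl and M.~T. Yakimov.
\newblock Integral quantum cluster structures.
\newblock {\em Duke Math. J.}, 170, 2021. arXiv:2003.04434.

\bibitem[Gor15]{Gordienko}
A.~S. Gordienko.
\newblock Algebras simple with respect to a Taft algebra action.
\newblock {\em J. Pure Appl. Algebra}, 219, 2015.

\bibitem[Hay08]{Haynal}
H.~Haynal.
\newblock PI degree parity in $q$-skew polynomial rings.
\newblock {\em J. Algebra}, 319:4199--4221, 2008.

\bibitem[JZ97]{JZ}
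H.~P. Jakobsen and H.~Zhang.
\newblock The center of the quantized matrix algebra.
\newblock {\em J. Algebra}, 196:458--474, 1997.

\bibitem[Jan96]{Jantzen}
J.~C. Jantzen.
\newblock {\em Lectures on quantum groups}.
\newblock American Mathematical Society, 1996.

\bibitem[J{\o}n00]{Jondrup}
S.~J{\o}ndrup.
\newblock Representations of skew polynomial algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 128:1301--1305, 2000.

\bibitem[Kim12]{Kimura}
Y.~Kimura.
\newblock Quantum unipotent subgroup and dual canonical basis.
\newblock {\em Kyoto J. Math.}, 52:277--331, 2012.

\bibitem[LLR23]{LLR}
S.~Launois, S.~A. Lopes, and A.~Rogers.
\newblock A deleting derivations algorithm for quantum nilpotent algebras at roots of unity.
\newblock arXiv:2304.02151.

\bibitem[LM11]{LM}
A.~Leroy and J.~Matczuk.
\newblock On $q$-skew iterated Ore extensions satisfying a polynomial identity.
\newblock {\em J. Algebra Appl.}, 10:771--781, 2011.

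\bibitem[Lus93]{Lusztig}
G.~Lusztig.
\newblock {\em Introduction to quantum groups}.
\newblock Birkh\"auser, 1993.

\bibitem[MC10]{MC}
A.~M\'eriaux and G.~Cauchon.
\newblock Admissible diagrams in $U_q^w(\g)$ and combinatoric properties of Weyl groups.
\newblock {\em Represent. Theory}, 14:645--687, 2010.

\bibitem[Pan03]{Panov}
A.~N. Panov.
\newblock Irreducible representations of quantum solvable algebras at roots of 1.
\newblock arXiv:math/0305376.

\bibitem[TZ26]{TZ}
X.~Tang and Y.~Zhang.
\newblock Central fibers of quantum skew-symmetric matrices at roots of unity.
\newblock arXiv:2611.35300.

\bibitem[Yak10]{Yakimov}
M.~Yakimov.
\newblock Invariant prime ideals in quantizations of nilpotent Lie algebras.
\newblock {\em Proc. London Math. Soc.}, 101:454--476, 2010.

\end{thebibliography}

\end{document}
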